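\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Div}{Div}

\title{The energy of three incompatible strains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $T_3$-structure of strains in three-dimensional
linearized elasticity, and every non-trivial average strain in its hull,
the minimum of the elastic energy plus $\eps$ times the interfacial energy is
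\[
\exp\big(-(2+o(1))\sqrt{\kappa|\log\eps|}\,\big),
\]
where $\kappa$ is an explicit function of the three volume fractions of the
structure. The lower bound comes from a rigidity estimate with optimal
constant in the exponent. Earlier bounds concerned one family of diagonal
wells and did not match in the power of the logarithm.

We also obtain the same law for every $T_3$-structure of divergence free
$3\times3$ matrix fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bhattacharya, Firoozye, James and Kohn \cite{BFJK} discovered that three
pairwise incompatible strains can be mixed with arbitrarily small elastic
energy, by means of a laminate of infinite order. Garroni and Nesi \cite{GN}
found the same phenomenon for divergence free fields. The cost of such a
mixture, once interfaces are penalized, has been studied in
\cite{IKRTZ,RRT}. Here we determine its logarithm asymptotically. We first
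fix the terminology. Indices are taken modulo $3$, and
$b\odot\nu=\frac12(b\otimes\nu+\nu\otimes b)$.

\medskip\noindent
{\it Definition 1.}
In the \emph{strain case} we work with symmetric $3\times3$ matrices and call
$D$ compatible if $D=b\odot\nu$ for some $b,\nu\in\R^3$. In the
\emph{divergence case} we work with all real $3\times3$ matrices and call $D$
compatible if $\det D=0$. A set $K=\{A_1,A_2,A_3\}$ is a $T_3$-structure if
$A_i-A_j$ is incompatible for $i\ne j$, and there are matrices $P_j$ and
numbers $\mu_j\in(0,1)$ such that
\begin{equation}\label{T3}
P_j=(1-\mu_j)A_j+\mu_jP_{j-1},\qquad A_j-P_{j-1}\ \text{ is compatible}.
\end{equation}
Its hull $H(K)$ is the union of the triangle $P_1P_2P_3$ and of the three
segments $[P_j,A_j]$. We set
\[
q=(\mu_1\mu_2\mu_3)^{1/3},\qquad \kappa=-\log q .
\]

\medskip\noindent
{\it Definition 2.}
Let $\Om=(0,1)^3$. A $\mathbb Z^3$-periodic field $B\in L^2_{\rm loc}$ is
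admissible, with mean $F$, if $B=e(v):=\frac12(\nabla v+\nabla v^T)$ with
$v-Fx\in H^1_{\rm loc}$ periodic (strain case), or if $\Div B=0$ and
$\int_\Om B=F$ (divergence case). For $\chi\in BV(\R^3/\mathbb Z^3;K)$ and
$\eps\in(0,1)$ we put
\[
E_\eps(B,\chi)=\int_\Om|B-\chi|^2\,dx+\eps|D\chi|(\R^3/\mathbb Z^3).
\]
The infimum over such pairs is $E^{\rm per}_\eps(F)$. We write
$E^{\rm Dir}_\eps(F)$ for the infimum under the additional condition that
$v=Fx$ on $\partial\Om$, respectively that $\Div((B-F)1_\Om)=0$ in $\R^3$.
Leaving out the interfaces on $\partial\Om$ would change these numbers by
$O(\eps)$, which affects none of the asymptotics below.

\medskip
The model for this kind of question is the Tartar square, a set of four
incompatible gradients. Winter \cite{Wi} and Chipot \cite{Ch} obtained upper
bounds of the form $\exp(-c|\log\eps|^{1/2})$. R\"uland and Tribuzio
\cite{RT} proved lower bounds with the power $\frac12+\nu$ in place of
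$\frac12$. Machill \cite{Ma} recently removed this loss, with different
constants $c$ in the two bounds.

For strains, the wells of \cite{BFJK} are
\begin{equation}\label{bfjk}
\diag(\eta_3,\eta_1,\eta_2),\qquad \diag(\eta_2,\eta_3,\eta_1),\qquad
\diag(\eta_1,\eta_2,\eta_3),
\end{equation}
where $\eta_2<\eta_1<\eta_3$ and $\eta_2+\eta_3>2\eta_1$. The following is
known about them.

\begin{theorem}\label{old}
{\rm (R. Indergand, D. Kochmann, A. R\"uland, A. Tribuzio, C. Zillinger,
\cite{IKRTZ}).}
Let $K$ be given by \eqref{bfjk} and let $F\in H(K)\setminus K$. For every
$\nu\in(0,1)$ and all small $\eps$,
\[
C_1\exp\big(-c_\nu|\log\eps|^{\frac12+\nu}\big)\le E^{\rm per}_\eps(F)
\le C_2\exp\big(-c|\log\eps|^{\frac12}\big).
\]
\end{theorem}

\noindent
The authors of \cite{IKRTZ} observe that their loss can be reduced to one of
$\log|\log\eps|$ type, and they expect the true behaviour to have no loss.
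They also point out that their analysis is tied to \eqref{bfjk}. It does not
cover the non-diagonal $T_3$-structures which Chenchiah and Schl\"omerkemper
\cite{CS} found in monoclinic-I martensite.

In the divergence case, Palombaro and Ponsiglione \cite{PP} proved that exact
solutions are constant and parametrized the $T_3$-structures. The quasiconvex
hull was computed in \cite{PS}. Rai\c t\u a, R\"uland and Tissot \cite{RRT}
proved the bounds of Theorem \ref{old} for the set
$\{0,I,\diag(-\frac12,\frac23,3)\}$.

Our main result closes the gap in Theorem \ref{old}, identifies the constant,
and applies to all $T_3$-structures.

\begin{theorem}\label{main}
Let $K$ be a $T_3$-structure of strains.
\begin{itemize}
\item[(i)] For every $\kappa'>\kappa$ there is $C=C(K,\kappa')$ such that
\[
\int_\Om\Big|\chi-\int_\Om\chi\Big|^2\le
C\exp\big(2\sqrt{\kappa'|\log\eps|}\,\big)\,E_\eps(B,\chi)
\]
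for all $\eps\in(0,1)$ and all pairs $(B,\chi)$ as in Definition 2.
\item[(ii)] For every $F\in H(K)\setminus K$,
\[
\lim_{\eps\to0}\frac{\log E^{\rm per}_\eps(F)}{\sqrt{|\log\eps|}}=
\lim_{\eps\to0}\frac{\log E^{\rm Dir}_\eps(F)}{\sqrt{|\log\eps|}}=
-2\sqrt\kappa .
\]
\end{itemize}
In particular, {\rm (i)} is false for every $\kappa'<\kappa$.
\end{theorem}

\begin{theorem}\label{div}
The conclusions of Theorem \ref{main} hold for every $T_3$-structure in the
divergence case.
\end{theorem}

\noindent
For the wells \eqref{bfjk} one finds
$\kappa=\log\frac{\eta_3-\eta_1}{\eta_1-\eta_2}$, and for those of \cite{RRT}
one finds $\kappa=\log2$.

One step of the proof, Lemma \ref{hull}, parallels the idea of \cite{PP}: after a linear
change of variables, part of the system closes on two-dimensional sections,
where a planar theorem of \v Sver\'ak is available. The remaining information
is recovered by moving along lines. We apply this scheme at every length
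scale, and not only to exact solutions.

The main difficulty is specific to elasticity. The compatible fields with
values in the plane of the wells are sums of six plane waves \cite{DM}. Their
normals are linearly dependent, so the waves can resonate, and a single scale
might do the work of several orders of lamination. Proposition \ref{step}
shows that this does not happen.

\medskip
The paper is organized as follows.

In Section \ref{prel} we reduce all $T_3$-structures, in both cases, to one
diagonal model. There we also carry out the argument on sections and
introduce a function which measures the progress of a microstructure.

Section \ref{mr} contains the proofs of Theorems \ref{main} and \ref{div}.

Section \ref{ult} is devoted to the construction of approximate solutions. It
gives the following upper bound, which is used in part (ii).

\begin{theorem}\label{upper}
Let $K$ be a $T_3$-structure, in either case, and let
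$F\in H(K)\setminus K$. For all small $\eps$,
\[
E^{\rm Dir}_\eps(F)\le|\log\eps|^4\exp\big(-2\sqrt{\kappa|\log\eps|}\,\big).
\]
\end{theorem}

\section{Preliminaries}\label{prel}

We write $r^\pm=\max\{\pm r,0\}$, and $X\simeq Y$ if $C^{-1}Y\le X\le CY$.
Constants may depend on $K$. In the plane $\{z\in\R^3:z_1+z_2+z_3=1\}$ let
\[
a_j=\frac{e_{j+2}-\mu_je_{j+1}}{1-\mu_j},\qquad
\Delta=\conv\{e_1,e_2,e_3\},\qquad I_j=[e_{j+2},a_j].
\]
We put $H=\Delta\cup I_1\cup I_2\cup I_3$ and $H_j=\Delta\cup I_j$, and we
call $I_j$ the $j$-th arm. On $I_j$ one has $z_j=0$, $z_{j+1}\le0$ and
$z_{j+2}\ge1$. Hence
\begin{equation}\label{arm}
\dist(z,H)\le\delta\ \text{ and }\ z_{j+1}<-\delta
\quad\Longrightarrow\quad|z_j|\le\delta .
\end{equation}

Let $\Gamma\subset\R^3$ be a lattice and $\T=\R^3/\Gamma$. Means
$\langle\cdot\rangle$, $L^2$ norms $\|\cdot\|$ and measures of subsets of
$\T$ refer to the normalized volume. Fourier series are written
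$\sum_\xi\hat u(\xi)e^{i\xi\cdot x}$. A \emph{model pair} consists of
$u\in BV(\T;\{a_1,a_2,a_3\})$ and $v\in H^1_{\rm loc}(\R^3;\R^3)$ with
$\Gamma$-periodic gradient. Its elastic energy is
\[
\E=\|e(v)-\diag u\|^2 .
\]

For $\xi\neq0$ and $w\in\mathbb C^3$, let $|\xi|^2\rho(\xi,w)$ be the largest
modulus of the six numbers
\begin{equation}\label{six}
\xi_i\xi_jw_k,\qquad \xi_i^2w_j+\xi_j^2w_i,\qquad\{i,j,k\}=\{1,2,3\}.
\end{equation}
Up to signs these are the entries of $X\diag(w)X^T$, where $X$ is the matrix
of $\xi\times\cdot$\,. So $\rho(\xi,w)$ is comparable to the norm of the
compression of $\diag w$ to $\xi^\perp$. That norm is the distance of
$\diag w$ from $\{\xi\odot c:c\in\mathbb C^3\}$. By Parseval's identity, for
each $u$,
\begin{equation}\label{parseval}
\min_v\E\simeq\sum_{\xi\ne0}\rho(\xi,\hat u(\xi))^2 .
\end{equation}

\begin{lemma}\label{red}
Let $K$ be a $T_3$-structure, in either case. There is a lattice $\Gamma$
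such that every pair $(B,\chi)$ of Definition 2 gives rise to a model pair
with
\[
\int_\Om\Big|\chi-\int_\Om\chi\Big|^2\simeq\|u-\langle u\rangle\|^2,\qquad
|Du|(\T)\simeq|D\chi|(\R^3/\mathbb Z^3),\qquad \E\le C\int_\Om|B-\chi|^2 .
\]
\end{lemma}

\begin{proof}
The matrices $D_j=P_j-P_{j-1}$ are compatible and have sum zero. If they were
all multiples of one of them, so would be $A_1-A_2$. Hence they span a plane
$\Pi$, and any two of them are a basis of $\Pi$. We use the barycentric
coordinates $z\mapsto\sum_jz_jP_{j+1}$, in which $P_j$ is $e_{j+2}$ and $A_j$
is $a_j$. Let $u$ be the vector of coordinates of $\chi$.

We claim that $\Pi$ contains an invertible matrix. In the divergence case
$A_1-A_2$ is one. In the strain case, suppose that $\det$ vanishes on $\Pi$.
Then a matrix of $\Pi$ is incompatible exactly when the sum $\sigma_2$ of its
principal $2\times2$ minors is positive. The directions of the $A_i-A_j$
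divide the projective line of $\Pi$ into three arcs. Each arc contains one
$D_j$, because the line $\{z_j=0\}$ passes through $a_j$ and separates the
other two wells. But $\sigma_2$ is a quadratic form, so $\{\sigma_2>0\}$ is a
connected subset of the projective line. This is a contradiction.

Take a basis $D',D''$ of $\Pi$ with $D'$ invertible, and take
$0\ne k_j\in\ker D_j$. The $k_j$ are eigenvectors of $(D')^{-1}D''$ with
distinct eigenvalues, so they form a basis of $\R^3$.

\emph{Strain case.} For $i\ne j$ we have $k_i\cdot Dk_j=0$ for $D=D_i,D_j$,
and hence for all $D\in\Pi$. As quadratic forms in the basis $(k_j)$, the
$D_j$ are therefore
\[
\diag(0,-c_2,c_3),\qquad\diag(c_1,0,-c_3),\qquad\diag(-c_1,c_2,0).
\]
Here $c_1c_2c_3\neq0$ by the claim, and the $c_j$ have the same sign by
compatibility. After rescaling the $k_j$, all $c_j$ are equal to $1$ or all
are equal to $-1$. Let $Y$ be the matrix with columns $k_j$. We replace $v$
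by $\pm Y^Tv(Y\cdot)$ plus a suitable linear map, and $u$ by $u(Y\cdot)$.
This gives a model pair with $\Gamma=Y^{-1}\mathbb Z^3$.

\emph{Divergence case.} Take $y_j\ne0$ with $D_j^Ty_j=0$. Since the
coordinate $z_j$ is constant in the direction $D_j$, we have
$\chi^Ty_j=u_jn_j+{\rm const}$, where $n_j=\pm D_i^Ty_j$ for both $i\ne j$.
The vector $n_j$ is non-zero by the claim, and it is orthogonal to $k_i$ for
$i\neq j$. So the $n_j$ form a basis. Moreover
\[
n_j\cdot\nabla u_j={\rm div}\,\big((\chi-B)^Ty_j\big).
\]
Change variables linearly so that $n_j$ becomes $(1,1,1)-2e_j$, and put
$\zeta_j=n_j\cdot\xi$ and $w=\hat u(\xi)$. Then
\[
\sum_{\xi\ne0}\sum_j|\xi|^{-2}|\zeta_jw_j|^2\le C\int_\Om|B-\chi|^2 .
\]
We have $2\xi_j=\zeta_{j+1}+\zeta_{j+2}$ and $w_1+w_2+w_3=0$. Modulo
combinations of the $\zeta_jw_j$ with coefficients linear in $\xi$,
\[
4\xi_2\xi_3w_1\equiv-\zeta_2\zeta_3(w_2+w_3)\equiv0,\qquad
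4(\xi_2^2w_1+\xi_1^2w_2)\equiv-\zeta_3^2w_3\equiv0 .
\]
The same holds for the other numbers in \eqref{six}. Thus
$\rho(\xi,w)\le C|\xi|^{-1}\sum_j|\zeta_jw_j|$, and \eqref{parseval} provides
the required $v$.
\end{proof}

From now until the end of Section \ref{mr} we work with model pairs. The next
lemma is a form of the six-wave structure of \cite{DM}. Estimates of this
type are used in \cite{CO,IKRTZ}.

\begin{lemma}\label{symb}
Let $w_1+w_2+w_3=0$ and $\rho=\rho(\xi,w)$. Either $|w|\le C\rho$, or there
is an index $k$ such that
\[
|\xi_i|\ge\tfrac14|\xi|\ \text{ for }i\ne k,\qquad
|w_k|+\frac{|\xi_k|}{|\xi|}|w|\le C\rho .
\]
\end{lemma}

\begin{proof}
We may assume $|\xi|=1$ and $|\xi_1|\ge|\xi_2|\ge|\xi_3|$. From
$\xi_1^2w_i=-\xi_i^2w_1+O(\rho)$, $i=2,3$, we get $|w|\le C(|w_1|+\rho)$.
Since $|\xi_3^2w_1|\le|\xi_2\xi_3w_1|\le\rho$, we also get $w_3=O(\rho)$.
Hence $w_2=-w_1+O(\rho)$ and $(\xi_1^2-\xi_2^2)w_1=O(\rho)$.

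If $|\xi_2|\le|\xi_1|/2$, the first alternative holds. Otherwise
$|\xi_2|\ge\frac14$, so $\xi_3w_1=O(\rho)$, and the second alternative holds
with $k=3$.
\end{proof}

The planar result that we use on sections is the following.

\begin{theorem}\label{sv}{\rm (V. \v Sver\'ak, \cite{Sv}).}
For a symmetric $2\times2$ matrix $X$, let $g(X)=\det X$ if $X$ is positive
definite, and $g(X)=0$ otherwise. Then
$\int_{(0,1)^2}g(X+D^2\varphi)\ge g(X)$ for every smooth
$\mathbb Z^2$-periodic $\varphi$.
\end{theorem}

\noindent
The formulations with periodic and with compactly supported $\varphi$ are
equivalent, by rescaling and cutting off.

\begin{lemma}\label{hull}
Let $u_n:\Om\to\{a_1,a_2,a_3\}$ converge weakly in $L^2$ to a constant $z$.
Suppose that $e(v_n)-\diag u_n\to0$ in $L^2(\Om)$ for some
$v_n\in H^1(\Om;\R^3)$. Then $z\in H$.
\end{lemma}

\begin{proof}
By Korn's inequality, after subtracting infinitesimal rigid motions,
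$v_n-\diag(z)x\to0$ in $L^2(\Om)$. Multiply this difference by cut-off
functions which tend slowly to $1$, and mollify. We obtain
$w_n\in C_c^\infty(\Om;\R^3)$ with $e(w_n)-\diag(u_n-z)\to0$ in $L^2(\Om)$.

Write $e_{ij}$ for the entries of $e(w_n)$ and fix $x_3$. On this section,
\[
\partial_{22}e_{11}+\partial_{11}e_{22}=2\partial_{12}e_{12}.
\]
Let $\varphi$ be a periodic solution of
$(\partial_{11}+\partial_{22})\varphi=e_{11}-e_{22}$. Then
\[
\partial_{11}\varphi=e_{11}+r,\qquad \partial_{22}\varphi=-e_{22}-r,
\]
where $r$ has mean zero and
$(\partial_{11}+\partial_{22})r=-2\partial_{12}e_{12}$. In particular, the
$L^2$ norm of $r$ on the section is at most that of $e_{12}$. Since
$g(X)\le X_{11}^+X_{22}^+$, Theorem \ref{sv} with $X=\diag(z_1,-z_2)$ gives
\[
z_1^+z_2^-\le\int_{(0,1)^2}(z_1+e_{11}+r)^+(z_2+e_{22}+r)^-\,dx_1dx_2 .
\]
We integrate in $x_3$ and let $n\to\infty$. The right-hand side tends to
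zero, because $u_{n,1}^+u_{n,2}^-=0$ everywhere. In the same way
$z_j^+z_{j+1}^-=0$ for all $j$.

If $z\notin\Delta$, say $z_2<0$, it follows that $z_1\le0$. If $z_1<0$ then
also $z_3\le0$, which is impossible. So $z_1=0$, and since
$z\in\conv\{a_1,a_2,a_3\}$ we conclude that $z\in I_1$.
\end{proof}

The number $q$ enters the lower bound through the next lemma.

\begin{lemma}\label{bell}
There are affine functions $\Lambda_j$ with $\Lambda_j(a_j)=0$ and
$\Lambda_j(a_i)>0$ for $i\ne j$, such that $W=\min_j\Lambda_j$ satisfies
\begin{equation}\label{W}
W(z)\ge\big(q-C\dist(z,H_j)\big)\Lambda_j(z)
\qquad\text{for }z\in\conv\{a_1,a_2,a_3\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $q^3=\mu_1\mu_2\mu_3$, there are numbers $d_j>0$ with
\begin{equation}\label{weights}
\mu_jd_{j-1}=qd_j .
\end{equation}
Define $\Lambda_j$ by $\Lambda_j(e_{j+2})=qd_j$ and $\Lambda_j(e_{i+2})=d_i$
for $i\ne j$. Then $\Lambda_j(a_j)=0$, and for $i\ne j$
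\[
(1-\mu_i)\Lambda_j(a_i)\ge d_i-\mu_id_{i-1}>0 .
\]
For all $i,j$, the inequality $\Lambda_i\ge q\Lambda_j$ holds at the vertices
of $\Delta$ and at $a_j$, and hence on $H_j$. Thus
$W\ge q\Lambda_j-C\dist(\cdot,H_j)$. This gives \eqref{W} outside any fixed
neighbourhood of $a_j$, since there $\Lambda_j\ge c>0$. Near $a_j$ we have
$W=\Lambda_j$.
\end{proof}

Finally we introduce the scales. Let $\gamma_s$ be the centred Gaussian
measure on $\R^3$ with covariance $sI$, and let $u^s=u*\gamma_s$. Put
\[
T(s)=\langle W(u^s)\rangle,\qquad
\beta(s)=\sum_{\xi\ne0}\min\Big\{s|\xi|^2,\frac1{s|\xi|^2}\Big\}
|\hat u(\xi)|^2 .
\]
Roughly, $T(s)$ is the amount of microstructure finer than $\sqrt s$, and
$\beta(s)$ is the amount at the scale $\sqrt s$. We have
\begin{gather}
T(s)\simeq\sum_\xi\min\{1,s|\xi|^2\}|\hat u(\xi)|^2,\label{T1}\\
T(s)\le C\sqrt s\,|Du|(\T),\label{T2}\\
\sum_{i\ge0}\beta(4^{-i}s)\le CT(s).\label{T4}
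\end{gather}
Indeed, for a convex combination $z=\sum\theta_ja_j$ one has
$W(z)\simeq1-\sum\theta_j^2$. Hence
$T(s)\simeq\sum_j(\|1_{\{u=a_j\}}\|^2-\|1_{\{u=a_j\}}*\gamma_s\|^2)$, which
gives \eqref{T1}. Estimate \eqref{T2} holds because $W$ is Lipschitz and
$W(u)=0$. Estimate \eqref{T4} follows from \eqref{T1} by summing geometric
series.

\section{Proofs of the main results}\label{mr}

We first show that the local averages of $u$ stay close to $H$, except at
scales which carry much oscillation.

\begin{lemma}\label{near}
For every $\delta>0$ there is $C_\delta$ such that, for all model pairs and
all $s>0$,
\[
|\{\dist(u^s,H)>\delta\}|\le C_\delta(\beta(s)+\E).
\]
\end{lemma}

\begin{proof}
There is $\lambda=\lambda(\delta)\in(0,1)$ with the following property. If
$\tilde u:\R^3\to\{a_1,a_2,a_3\}$, $\tilde v\in H^1(\Om;\R^3)$,
$z\in\conv\{a_1,a_2,a_3\}$ and
\begin{equation}\label{small}
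\int_\Om|e(\tilde v)-\diag\tilde u|^2+|\tilde u*\gamma_\lambda-z|^2\,dy
\le\lambda,
\end{equation}
then $\dist(z,H)\le\delta$. Otherwise we could take counterexamples with
$\lambda_n\to0$ and $z_n\to z\notin H$. The fields $\tilde u_n$ would converge
weakly to $z$ in $\Om$, against Lemma \ref{hull}.

For $x\in\T$ take $\tilde u(y)=u(x+\sqrt sy)$,
$\tilde v(y)=s^{-1/2}v(x+\sqrt sy)$ and $z=u^s(x)$. The mean over $x$ of the
left-hand side of \eqref{small} is
\[
\E+\int_\Om\sum_\xi
\big|e^{-\lambda s|\xi|^2/2}e^{i\sqrt sy\cdot\xi}-e^{-s|\xi|^2/2}\big|^2
|\hat u(\xi)|^2\,dy\le\E+C_\lambda\beta(s).
\]
Chebyshev's inequality concludes the proof.
\end{proof}

We now compare two scales. Let $0<\tau\le t$, let $\gamma$ be the centred
Gaussian measure on $\R$ with variance $t$, and let
$G_jf(x)=\int f(x+he_j)\,d\gamma(h)$. We set
\[
V=u^\tau,\qquad M=u^{t+\tau}=G_1G_2G_3V,\qquad f_j=G_jV_{j-1}-M_{j-1}.
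\]
These functions are smooth, and they are bounded by a constant which depends
only on the $\mu_j$.

\begin{lemma}\label{waves}
For $i\ne j$, each of the quantities
\begin{gather*}
\|V_j-M_j-f_{j+1}+f_{j+2}\|^2,\qquad\|G_if_j\|^2,\qquad
\int\|f_j(\cdot+he_j)-f_j\|^2\,d\gamma(h),\\
\int\|M(\cdot+he_j)-M\|^2\,d\gamma(h),\qquad
\int\|M(\cdot+h)-M\|^2\,d\gamma_t(h)
\end{gather*}
is at most $C(\beta(t)+\frac t\tau\E)$.
\end{lemma}

\begin{proof}
Fix $\xi\ne0$ and put $w=\hat u(\xi)$, $\rho=\rho(\xi,w)$ and $X=t|\xi|^2$.
The contribution of $\xi$ to the last two quantities is at most
$CXe^{-X}|w|^2$, so these are bounded by $C\beta(t)$.

Consider the first three. If $X\le1$, then $\hat V-\hat M$ and $\hat f_j$ are
$O(X|w|)$, which suffices. If $X>1$, by \eqref{parseval} it is enough to bound
the contribution of $\xi$ by $CN^2$, where
\[
N=X^{-1/2}|w|+(t/\tau)^{1/2}\rho .
\]
This is clear in the first alternative of Lemma \ref{symb}. In the second
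one, let $g_i=e^{-t\xi_i^2/2}$ be the symbol of $G_i$. Then
$g_i\le CX^{-1/2}$ for $i\neq k$, while $1-g_k\le\sqrt t|\xi_k|$ and
\begin{equation}\label{cost}
\sqrt t\,|\xi_k|\,|\hat V|\le C\sqrt t\,|\xi|e^{-\tau|\xi|^2/2}\rho\le CN .
\end{equation}
Therefore, up to errors $O(N)$,
\[
\hat M=0,\qquad\hat V_k=0,\qquad\hat f_i=0\ \ (i\ne k),\qquad
\hat f_k=\hat V_{k-1}=-\hat V_{k+1},\qquad g_i\hat f_k=0\ \ (i\ne k).
\]
These relations give the bound for the first two quantities, and for the
third one when $j\ne k$. When $j=k$ we use \eqref{cost}, together with
$|\hat f_k|\le|\hat V|$ and $\int|e^{ih\xi_k}-1|^2d\gamma\le t\xi_k^2$.
\end{proof}

The following proposition is the core of the paper.

\begin{proposition}\label{step}
For every $\eta>0$ there is $C_\eta$ such that, for all model pairs and all
$0<\tau\le t$,
\[
T(\tau)\ge(q-\eta)\,T(t+\tau)-
C_\eta\Big(\beta(t)+\beta(\tau)+\frac t\tau\E\Big).
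\]
\end{proposition}

Here is the idea, with all errors ignored. By Lemma \ref{waves}, at the scale
$\sqrt t$ the field $M$ is constant and $V_j=M_j+f_{j+1}-f_{j+2}$. The
function $f_j$ does not depend on $x_j$, and it has mean zero along the other
two axes. By Lemma \ref{near}, $V$ takes values in $H$.

Suppose that some $f_j$ is too negative at a point. Moving along the $x_j$
axis we reach a point where $V$ lies on an arm. The equation of that arm
forces $f_{j-1}$ to be too negative, and we can repeat. Each full turn gains
one unit, which contradicts boundedness. The resulting lower bounds on the
$f_j$ imply that $V$ visits at most one arm. Lemma \ref{bell} then shows that
the mean of $W$ decreases at most by the factor $q$.

\begin{proof}
Let $\eta$ be small, and let $\delta$ be a sufficiently small multiple of
$\eta^2$. The constants $C$, and those in $O(\delta)$, depend neither on
$\eta$ nor on $\delta$. It suffices to prove the inequality with $q-C\eta$ in
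place of $q-\eta$. Put $\omega=\beta(t)+\beta(\tau)+\frac t\tau\E$.

Let $Z_0$ be the set of $x\in\T$ at which one of the following conditions
fails for some $i\ne j$:
\begin{gather*}
\dist(V(x),H)\le\delta,\qquad\dist(M(x),H)\le\delta,\\
|V_j-M_j-f_{j+1}+f_{j+2}|(x)\le\delta,\qquad|G_if_j(x)|\le\delta,\\
\gamma\{h:|f_j(x+he_j)-f_j(x)|+|M(x+he_j)-M(x)|>\delta\}\le\delta .
\end{gather*}
Define inductively
\[
Z_{l+1}=Z_l\cup\bigcup_j\big\{x:\gamma\{h:x+he_j\in Z_l\}>\delta\big\}.
\]
By Lemmas \ref{near} and \ref{waves} we have $|Z_0|\le C_\delta\omega$, and by
Fubini's theorem $|Z_{l+1}|\le(1+3/\delta)|Z_l|$. The points outside $Z_l$
are called $l$-good.

If $x$ is $(l+1)$-good, a \emph{$j$-neighbour} of $x$ is an $l$-good point
$y=x+he_j$ at which $f_j$ and $M$ differ from their values at $x$ by at most
$\delta$. The corresponding $h$ have $\gamma$-measure at least $1-2\delta$.
Consequently, for $\gamma$-averages over the $j$-neighbours of $x$,
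\begin{equation}\label{aver}
\text{$f_i$ has average $O(\delta)$ for $i\ne j$,}\qquad
\text{$V_j$ has average $M_j(x)+O(\delta)$.}
\end{equation}

\smallskip
\emph{Step 1. There is $l$, depending only on the $\mu_j$, such that at every
$l$-good point}
\begin{equation}\label{floor}
f_j\ge-M_{j-1}^+-C\delta\qquad(j=1,2,3).
\end{equation}
Let $x$ be $l$-good, and take $z\in H$ with $|z-M(x)|\le\delta$. Write
$f_j(x)=-z_{j-1}^+-\theta$, and define
\[
\theta_0=\theta+z_{j-1}^-,\qquad\theta_{n+1}=\theta_n+z_{j-n-1}.
\]
Then $\theta_1=\theta+z_{j-1}^+$, $\theta_2=\theta+z_{j-1}^++z_{j-2}$ and
$\theta_{n+3}=\theta_n+1$. If $z_{j-2}<0$, then $z\in I_j$ and
$z_{j-1}+z_{j-2}=1$. So $\theta_n\ge\theta$ for all $n$.

Suppose that $\theta\ge C'\delta$, with $C'$ large in terms of $l$. We
construct points $x_0=x,x_1,\dots,x_l$ such that $x_n$ is $(l-n)$-good,
$M(x_n)=z+O(\delta)$, and
\begin{equation}\label{chain}
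f_{j-n}(x_n)\le-z_{j-n-1}-\theta_n+O(\delta).
\end{equation}
This holds for $n=0$. Given $x_n$, put $i=j-n$. By \eqref{aver}, $x_n$ has an
$i$-neighbour $x_{n+1}$ with $f_{i+1}(x_{n+1})\ge-O(\delta)$. At this point
\[
V_{i-1}=z_{i-1}+f_i-f_{i+1}+O(\delta)\le-\theta_n+O(\delta)<-\delta .
\]
By \eqref{arm} we get $|V_{i-2}|\le\delta$, and hence
\[
f_{i-1}=f_i-z_{i-2}+O(\delta)\le-z_{i-2}-\theta_{n+1}+O(\delta).
\]
This is \eqref{chain} for $n+1$.

Now take $l=3l'$, where the integer $l'$ exceeds the a priori bound for
$|f_j|+|z|+1$. Then $\theta_l\ge l'$, and \eqref{chain} with $n=l$ is
impossible for small $\delta$. Thus $\theta<C'\delta$, which proves
\eqref{floor}.

\smallskip
\emph{Step 2. If $x$ is $(l+1)$-good and $M_j(x)\ge\eta$, then
$V_{j+1}(x)\ge-\eta$.}

Take $j=1$ and suppose that $V_2(x)<-\eta$. Let $y$ be $x$ or a $1$-neighbour
of $x$. If $V_2(y)<-\delta$, then $|V_1(y)|\le\delta$ by \eqref{arm}, and
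\eqref{floor} gives
\[
f_3(y)=M_1(y)+f_2(y)+O(\delta)\ge-O(\delta).
\]
In particular $f_3(x)\ge-O(\delta)$. If instead $V_2(y)\ge-\delta$, then
\[
f_3(y)=f_3(x)+V_2(y)-V_2(x)+O(\delta)\ge\eta/2,
\]
because $f_1$ and $M$ change by at most $\delta$. In both cases
\[
V_1(y)\le\frac C\eta\big(f_3(y)+C\delta\big).
\]
Averaging and using \eqref{aver}, we obtain $\eta\le M_1(x)\le C\delta/\eta$.
This contradicts the choice of $\delta$.

\smallskip
\emph{Step 3. If $x$ is $(l+1)$-good and $M_{j+1}(x)\le-\eta$, then
$V_j(x)\le\eta$.}

Take $j=1$ and suppose that $V_1(x)>\eta$. By \eqref{arm},
$|M_1(x)|\le\delta$. By \eqref{floor}, $f_3\ge-C\delta$ at $x$ and at all its
$2$-neighbours $y$. Hence
\[
f_2(y)=f_2(x)+O(\delta)=V_1(x)+f_3(x)+O(\delta)\ge\eta-O(\delta).
\]
If $V_2(y)<-\delta$, then $|V_1(y)|\le\delta$, and so
$f_3(y)=f_2(y)+O(\delta)\ge\eta/2$. Therefore, for every $2$-neighbour $y$,
\[
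V_2(y)\ge-\frac C\eta\big(f_3(y)+C\delta\big).
\]
Averaging, we obtain $-\eta\ge M_2(x)\ge-C\delta/\eta$, again a
contradiction.

\smallskip
\emph{Step 4. Conclusion.}
Fix $x\in\T$ and put $z=M(x)=\int V(x+h)\,d\gamma_t(h)$. Call $h\in\R^3$
regular if $x+h$ is $(l+1)$-good and $|M(x+h)-z|\le\delta$. Let $b(x)$ be the
$\gamma_t$-measure of the other $h$. By the bound on $|Z_{l+1}|$ and by Lemma
\ref{waves}, $\langle b\rangle\le C_\delta\omega$. We claim that
\begin{equation}\label{local}
\int W(V(x+h))\,d\gamma_t(h)\ge(q-C\eta)W(z)-Cb(x).
\end{equation}
The proposition follows by taking the mean over $x$.

To prove \eqref{local} it is enough to find $j$, depending only on $x$, such
that
\begin{equation}\label{onearm}
\dist(V(x+h),H_j)\le C\eta
\end{equation}
outside a set of $h$ of measure at most $Cb(x)+C\eta W(z)$. Indeed,
\eqref{W} then bounds the integral in \eqref{local} from below by
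$(q-C\eta)\Lambda_j(z)-Cb(x)-C\eta W(z)$, because $\Lambda_j$ is affine, and
$\Lambda_j\ge W$.

Suppose first that two coordinates of $z$ are at least $2\eta$, and let $j$
be the remaining index. For regular $h$, Step 2 gives
$V_{i+1}(x+h)\ge-\eta$ for both $i\ne j$. So if the point of $H$ nearest to
$V(x+h)$ lies on $I_i$, it is within $C\eta$ of $\Delta$. Hence
\eqref{onearm} holds for all regular $h$.

Otherwise there is $j$ with $z_j,z_{j+1}<2\eta$, and then $z_{j+2}\ge2\eta$.
For regular $h$, Step 2 gives $V_j(x+h)\ge-\eta$, which disposes of the arm
$I_{j+2}$ as before. The $j$-th coordinate is at least $1$ on $I_{j+1}$. So
\eqref{onearm} holds for all regular $h$ with $V_j(x+h)\le\frac12$. Two cases
remain.
\begin{itemize}
\item If $z_{j+1}\le-2\eta$, then $V_j(x+h)\le\frac12$ for all regular $h$,
by Step 3.
\item If $|z_{j+1}|<2\eta$, then $z$ stays away from the three wells, so
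$W(z)\ge c>0$. The function $V_j(x+\cdot)$ has mean $z_j<2\eta$, and it is at
least $-\eta$ for regular $h$. By Markov's inequality it exceeds $\frac12$ on
a set of measure at most $C\eta+Cb(x)\le C\eta W(z)+Cb(x)$.
\end{itemize}
This proves \eqref{local}.
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{main} and \ref{div}}]
(i) By Lemma \ref{red} it suffices to prove, for model pairs, that
\begin{equation}\label{goal}
\|u-\langle u\rangle\|^2\le C\exp\big(2\sqrt{\kappa'L}\,\big)E,\qquad
L=|\log\eps|,\quad E=\E+\eps|Du|(\T).
\end{equation}
We may assume that $u$ is not constant, so that $E>0$. Put
$p=e^{-\kappa'}<q$ and $\eta=(q-p)/3$.

Let $J$ be a large integer and let $R_k\ge4$ be numbers, all to be chosen.
Take $s_0=4^J/\min_{\xi\ne0}|\xi|^2$, where the minimum is over the
frequencies of $\T$. By \eqref{T1},
\[
T(s_0)\simeq\|u-\langle u\rangle\|^2,\qquad\beta(s_0)\le CT(s_0)/J .
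\]
Given $s_k$, by \eqref{T4} and \eqref{T1} we can choose $s_{k+1}$ among the
numbers $4^{-i}s_k/R_k$, $0\le i<J$, so that
\[
\beta(s_{k+1})\le CT(s_k)/J .
\]
Write $T_k=T(s_k)$ and $T_{-1}=T_0$. We apply Proposition \ref{step} with
$\tau=s_{k+1}$ and $t=s_k-s_{k+1}\simeq s_k$. This gives
\begin{equation}\label{rec}
T_{k+1}\ge(q-\eta)T_k-\frac{C_1}J(T_k+T_{k-1})-C_14^JR_kE,
\end{equation}
where $C_1$ is independent of $J$ and of the $R_k$. Fix $J$ such that
$C_1(1+1/p)/J\le\eta$, and then $c>0$ such that $4^{J+1}C_1c\le\eta$.

If $E>cT_0$, then \eqref{goal} holds. Otherwise let $m\ge0$ be the largest
integer with $E\le cp^mT_0$, and choose
\[
R_k=4p^{k-m},\qquad0\le k<m .
\]
The last term of \eqref{rec} is then at most $\eta p^kT_0$ in absolute value.
If $T_k\ge pT_{k-1}$ and $T_k\ge p^kT_0$, it follows that
$T_{k+1}\ge(q-3\eta)T_k=pT_k$. By induction $T_m\ge p^mT_0$.

On the other hand $s_m\le s_0p^{m(m+1)/2}$, so \eqref{T2} yields
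\[
p^mT_0\le Cp^{m(m+1)/4}\frac E\eps\le Cp^{m(m+1)/4}\frac{p^mT_0}\eps .
\]
Thus $\kappa'm^2/4\le L+C$, and so $\kappa'm\le2\sqrt{\kappa'L}+C$. By the
maximality of $m$ we have $T_0<E/(cp^{m+1})$, and \eqref{goal} follows.

(ii) If $B$ has mean $F$, then
\[
\dist(F,K)^2\le\int_\Om|\chi-F|^2\le
\int_\Om\Big|\chi-\int_\Om\chi\Big|^2+\int_\Om|B-\chi|^2 .
\]
By (i), $E^{\rm per}_\eps(F)\ge c\exp(-2\sqrt{\kappa'L})$ for every
$\kappa'>\kappa$, with $c>0$ independent of $\eps$. Since
$E^{\rm per}_\eps\le E^{\rm Dir}_\eps$, Theorem \ref{upper} gives both
limits. Finally, if (i) held for some $\kappa'<\kappa$, the same lower bound
would contradict Theorem \ref{upper}.
\end{proof}

\begin{remark}
Lemma \ref{near} is proved by compactness. For this reason we obtain no rate
of convergence in (ii), and we do not determine the lower order factor in the
energy.
\end{remark}

\section{Approximate solutions}\label{ult}

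The construction is an iterated laminate, as in \cite{Wi,Ch,RT,RRT,IKRTZ}.
To reach the constant $2\sqrt\kappa$, the cost of cutting off a laminate must
be essentially the square of its aspect ratio. We achieve this without
branching. The cut-off layer is made wide, and it is laminated again at the
following step.

For a compatible matrix $D$ there are a unit vector $\nu$ and a linear map
$\mathcal L$ from vectors to matrices with $\mathcal L\nu=D$, defined as
follows.
\begin{itemize}
\item In the strain case, write $D=b\odot\nu$ and put
$\mathcal L\zeta=b\odot\zeta$. Then $\mathcal L\nabla\varphi=e(b\varphi)$.
\item In the divergence case, take $\nu\in\ker D$ and put
$\mathcal L\zeta=(\zeta\cdot\nu)D-(D\zeta)\otimes\nu$. Then
$\Div\mathcal L\nabla\varphi=0$.
\end{itemize}
In both cases, if $\varphi$ is Lipschitz and vanishes outside $\Om$, adding
$\mathcal L\nabla\varphi$ to a field preserves the differential constraint
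and the Dirichlet condition.

\begin{lemma}\label{block}
Let $X=\lambda X'+\mu X''$, where $\lambda,\mu>0$, $\lambda+\mu=1$ and
$D=X'-X''$ is compatible. Let $Q$ be an open cube, $0<\ell\le\sigma\le1$ and
$0<\omega<\frac12$. There are a Lipschitz function $\varphi$, which vanishes
outside $Q$ and satisfies $|\nabla\varphi|\le1$, and finitely many disjoint
open cubes in $Q$, each labelled $X'$, $X''$ or $X$, with the following
properties.
\begin{itemize}
\item[(a)] On each cube, $X+\mathcal L\nabla\varphi$ differs from the label
by at most $C\sigma$.
\item[(b)] The cubes with labels $X'$, $X''$, $X$ fill at most the fractions
$\lambda+C\ell$, $\mu+C\ell$, $C\ell/\sigma$ of $Q$, respectively. The
uncovered fraction is at most $C\omega$.
\item[(c)] The total area of the boundaries of the cubes is at most
$C\ell^{-1}\log(1/\omega)$ times the area of $\partial Q$.
\end{itemize}
\end{lemma}

\begin{proof}
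By scaling, we may assume that $Q$ has side $1$. Let $\psi\ge0$ be the
$\ell$-periodic function with $\psi(0)=0$ which has slope $\mu$ on
$(0,\lambda\ell)$ and slope $-\lambda$ on $(\lambda\ell,\ell)$. Put
\[
d(x)=\dist(x,\R^3\setminus Q),\qquad
\varphi(x)=\min\{\psi(x\cdot\nu),\sigma d(x)\}.
\]
Let $Q'$ and $Q''$ be the parts of $\{\psi(x\cdot\nu)<\sigma d\}$ in which
$\psi'=\mu$ and $\psi'=-\lambda$, respectively. There
$X+\mathcal L\nabla\varphi$ equals $X'$ and $X''$. By integrating along lines
parallel to $\nu$ we get $|Q'|\le\lambda+C\ell$ and $|Q''|\le\mu+C\ell$.
Almost everywhere in the rest of $Q$ we have $\varphi=\sigma d\le\ell$. So
the rest has volume at most $C\ell/\sigma$, and on it
$|\nabla\varphi|\le\sigma$.

Since $d$ is concave in $Q$, the set $Q'\cup Q''$ consists of at most
$C/\ell$ convex polyhedra. Let $\Sigma$ be the union of their boundaries. For
$h\le1$, the $h$-neighbourhood of $\Sigma$ has volume at most $Ch/\ell$.

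Take the maximal open dyadic subcubes of $Q$ which do not meet $\Sigma$ and
have side at least $\omega\ell$. Label them $X'$ in $Q'$, $X''$ in $Q''$, and
$X$ elsewhere. Up to a null set, the uncovered points are within
$C\omega\ell$ of $\Sigma$. This proves (a) and (b).

The selected cubes of side $h$ lie within $Ch$ of $\Sigma$, so their total
volume is at most $C\min\{1,h/\ell\}$. Their total boundary area is therefore
at most $C\min\{1/h,1/\ell\}$. Summing over dyadic $h\ge\omega\ell$ gives
(c).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{upper}}]
We first choose a finite set $\mathcal S$ of states, containing $F$ and the
$P_j$. For each $X\in\mathcal S$ we fix a compatible splitting
$X=\lambda X'+\mu X''$ with $X',X''\in\mathcal S\cup K$.
\begin{itemize}
\item A point of the open segment $(A_j,P_{j-1})$, in particular $P_j$, is
split into $A_j$ and $P_{j-1}$.
\item If $F$ is interior to the triangle $P_1P_2P_3$, we split it, parallel
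to one side, into two points of the other sides. These two points are added
to $\mathcal S$.
\end{itemize}
There is a weight $w$, positive on $\mathcal S$ and zero on $K$, such that
\begin{equation}\label{lyap}
\lambda w(X')+\mu w(X'')\le q\,w(X)\qquad\text{for all }X\in\mathcal S .
\end{equation}
Indeed, take $w(P_j)=d_j$ as in \eqref{weights}. Then choose the weights of
the other states large enough, leaving $F$ for last.

Fix a large integer $m$, and for $0\le k<m$ put
\[
\sigma_k=q^{(m-k)/2},\qquad\ell_k=\sigma_k/m,\qquad\omega=q^m .
\]
Generation $0$ consists of the cube $\Om$ with label $F$. A cube is called
active if its label is in $\mathcal S$. Generation $k+1$ is obtained by
applying Lemma \ref{block}, with the parameters $\ell_k,\sigma_k,\omega$, in
every active cube of generation $k$. We stop at generation $m$.

Let $B$ be $F$ plus the sum of all the fields $\mathcal L\nabla\varphi$ so
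produced. It is admissible and satisfies the Dirichlet condition. Let $\chi$
be equal to the label on the inactive cubes, and to $A_1$ on the rest $R$ of
$\Om$.

By (b) and \eqref{lyap}, the sum of $w(\text{label})\,|Q|$ over the cubes of
a generation is multiplied by at most $q+C/m$ at each step. Hence the union
$\Om_k$ of the active cubes of generation $k\le m$ satisfies
$|\Om_k|\le Cq^k$. It follows that
\[
|R|\le|\Om_m|+C\omega\sum_{k<m}|\Om_k|\le Cq^m .
\]
By (a), $|B-\chi|\le C1_R+C\sum_{k<m}\sigma_k1_{\Om_k}$. Each of these $m+1$
terms has $L^2$ norm at most $Cq^{m/2}$, so
\[
\int_\Om|B-\chi|^2\le Cm^2q^m .
\]
By (c), the total boundary area is multiplied by at most $Cm^2/\sigma_k$ from
generation $k$ to generation $k+1$. Hence
\[
|D\chi|(\R^3/\mathbb Z^3)\le(Cm^2)^mq^{-m(m+1)/4}.
\]

Let $L=|\log\eps|$, $m_0=2\sqrt{L/\kappa}$ and
$m=\lfloor m_0-\frac5\kappa\log m_0\rfloor$. Then
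\[
\frac\kappa4m^2\le L-\frac52m_0\log m_0+O(\log^2m_0).
\]
So for large $L$ we have $\frac\kappa4m^2+2m\log m+Cm\le L$, which gives
$\eps|D\chi|(\R^3/\mathbb Z^3)\le q^m$. We conclude that
\[
E_\eps(B,\chi)\le Cm^2q^m\le Cm_0^7e^{-\kappa m_0}
\le CL^{7/2}e^{-2\sqrt{\kappa L}} .\qedhere
\]
\end{proof}

\end{document}
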